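\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\val}{\mathrm{val}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\eps}{\varepsilon}

\title{Model Checking the Quantitative $\mu$-Calculus on All Linear Hybrid Systems up to an Arbitrarily Small Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model checking is undecidable for linear hybrid systems. Fischer and Kaiser approximated the quantitative $\mu$-calculus on systems that are initialised, and robustness arguments give approximate answers when the state space is bounded. We show that neither assumption is needed if the variables may drift by an arbitrarily small amount. For every linear hybrid system and every formula, the value under drift $\delta$, truncated to any given interval, is computable at each point of continuity, and hence for all but countably many $\delta$. The core result concerns parity games with any number of unbounded counters and zero tests: for every $\delta>0$ one can compute a player who wins if she may shift each counter by $\delta$ per step. We prove it by transferring strategies between configurations of very different magnitudes and reducing to one-counter games. If idle variables are exempt from drift, even reachability remains undecidable.
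\end{abstract}

\section{Introduction}

Linear hybrid systems combine a finite control with real variables that change at constant rates. They model stopwatches, tank levels and stored energy, and they arise as approximations of systems with more complicated flows. Since they can simulate counter machines, their reachability problem is undecidable \cite{HKPV98}.

One response is to restrict the systems. A system is \emph{initialised} if a variable is reset whenever its rate changes. For this class, Fischer and Kaiser \cite{FK12} showed how to approximate the value of any formula of the quantitative $\mu$-calculus \cite{FGK10}. The restriction is severe, as it excludes a tank that is first filled and then drained. They point out that the standard leaking gas burner violates it, and that turning a given system into an initialised one is only a heuristic.

A second response is to relax the question and ask for an answer that is correct up to a small perturbation of the dynamics. This idea goes back to Fr\"anzle \cite{Fra99}, Puri \cite{Pur00}, and Asarin and Bouajjani \cite{AB01}. It yields procedures for safety \cite{Rat14}, for reachability \cite{BB23} and for linear-time control \cite{Liu17}. These results use a bounded state space, which can be covered by a finite grid. For recent work on robust reachability and escape problems, see \cite{AP26,Neu25}.

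Without boundedness, the known results are discouraging. Polynomial differential equations simulate Turing machines in spite of errors \cite{GCB08}. Recurrence is undecidable for lossy counter machines \cite{May03}, and identifying nearby trajectories does not restore decidability either \cite{HR00}. The decidable classes of games with several counters limit the tests or the updates available to the players \cite{AMSS13,CJLS17}.

We prove that the second approach works for \emph{all} linear hybrid systems in the sense of \cite{FK12} and for the \emph{full} quantitative $\mu$-calculus. There is no condition on resets and no bound on variables, time or the alternation of fixed points. After each move, the variables may be displaced by $\delta$ times the length of the move, and the sign of $\delta$ says which player chooses the displacement. Given $\delta_1<\delta_2$ and a threshold, our algorithm certifies either that the value at $\delta_2$ is at least the threshold or that the value at $\delta_1$ is at most the threshold. To our knowledge, no such result was known for games with unbounded variables, even with safety objectives.

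Drift does not simply make large values irrelevant. One variable may be huge and a second one moderately large, while a third is tested at every step. The computation on the small variables then determines how the huge one moves. Moreover, drift cannot undo that computation quickly. Our main lemma says that a strategy can nevertheless be transferred between any two configurations that agree on all \emph{moderate} ratios between variables, however much the large ratios differ. The result is also sensitive to the model: it fails if variables with rate zero do not drift.

The route through model-checking games and counter games follows \cite{FK12}. We also use the aiming technique of Blackwell \cite{Bla56} and of Krasovskii and Subbotin \cite{KS88}, and promises in the style of Walukiewicz \cite{Wal01}.

\textbf{Organisation.}
Section~\ref{s:hyb} defines the semantics and states the main theorem. Section~\ref{s:games} reduces it to counter games with drift. Section~\ref{s:scales} states the transfer lemma. Section~\ref{s:ladders} provides two combinatorial tools, and Section~\ref{s:transfer} uses them to prove the lemma. Section~\ref{s:one} solves the games, and Section~\ref{s:idle} treats idle variables. The chain of reductions is
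\[ \mathcal K,\varphi\ \leadsto\ \text{hybrid parity game}\ \leadsto\ \text{counter game with drift}\ \leadsto\ \text{one-counter games}. \]

\section{Hybrid Systems and Quantitative Logics}\label{s:hyb}

We use the systems of \cite{FK12}, with rational constants. Unless marked otherwise, $\|\cdot\|$ is the maximum norm. Logarithms are binary, and $[s]_N=\max(-N,\min(N,s))$.

\begin{defi}
A \emph{linear hybrid system} $\mathcal K$ with variables $y_1,\dots,y_M$ is a finite graph of locations. Each location $v$ has a rate $\mathrm{rate}_i(v)\in\mathbb Q$ for each variable and a value $P(v)\in\mathbb Q\cup\{\pm\infty\}$ for each of finitely many predicates $P$. Each edge has finitely many labels $(I,C,R)$, where $I$ is an interval of delays, $C$ is a product of $M$ intervals, and $R$ is a set of indices.

A \emph{move} from the state $(v,y)$ consists of an edge $(v,v')$, a label of that edge with $y\in C$, and a delay $t\in I$. Its target is $(v',y')$, where $y'_i=0$ for $i\in R$ and $y'_i=y_i+t\cdot\mathrm{rate}_i(v)$ otherwise. Its \emph{length} is
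\[ \len=1+t+\sum_{i\in R}|y_i|. \]
\end{defi}

Thus the length accounts for the discrete transition, the time spent and the distance covered by resets. If the guards bound the variables that are reset, the last term changes the length by at most a constant factor.

\subsection{Quantitative $\mu$-Calculus under Drift}

Formulae are taken in negation normal form:
\[ \varphi::=P\mid\neg P\mid y_i\mid\neg y_i\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu X.\varphi\mid\nu X.\varphi . \]
A formula denotes a function from states to $\mathbb R\cup\{\pm\infty\}$. Negation changes the sign, $\wedge$ and $\vee$ are minimum and maximum, and $\mu$ and $\nu$ are least and greatest fixed points.

\begin{defi}
For $\delta\in\mathbb R$, the modalities \emph{under drift $\delta$} are given by
\[ \sem{\Diamond\varphi}_\delta(v,y)=\sup_{\text{moves}}\ \operatorname*{opt}_{\|e\|\le|\delta|\,\len}\sem{\varphi}_\delta(v',y'+e), \]
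and by the same expression with $\inf$ over the moves for $\Box$. Here $\operatorname{opt}$ is $\sup$ if $\delta\ge0$ and $\inf$ if $\delta<0$. For a closed formula $\varphi$ and an initial location $v_0$ we write $\val(\delta)=\sem{\varphi}_\delta(v_0,0)$.
\end{defi}

The function $\val$ is non-decreasing, and $\val(0)$ is the usual value. For $\delta<0$ it is the value that can be guaranteed against hostile disturbances.

\begin{exa}
A tank level $y$ alternately rises at rate $1$ and falls at rate $2$, each time for one time unit, and is never reset. This system is neither initialised nor bounded. The formula $\mu X.(y\vee\Diamond X)$ asks for the highest level reached, and $\val(\delta)=1+2\delta$ for $|\delta|<1/4$. If the level falls at rate $1$ instead, then $\val(0)=1$, but $\val(\delta)=\infty$ for all $\delta>0$.
\end{exa}

\begin{thm}\label{t:main}
There is an algorithm which, given any linear hybrid system, an initial location, a closed formula, and rationals $\rho$ and $\delta_1<\delta_2$, outputs a true statement among
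\[ \val(\delta_2)\ge\rho\qquad\text{and}\qquad\val(\delta_1)\le\rho . \]
\end{thm}

\begin{cor}\label{c:main}
Let $N$ and $n$ be positive integers.
\begin{enumerate}
\item Given rationals $\delta_1<\delta_2$, one can compute $r\in\mathbb Q$ with $[\val(\delta_1)]_N-\frac1n\le r\le[\val(\delta_2)]_N$.
\item If $\val$ is continuous at $\delta$, then $[\val(\delta)]_N$ can be computed to any precision from rational approximations of $\delta$. This covers all but countably many $\delta$.
\item For a formula of the classical $\mu$-calculus, the drift at which its truth value changes, truncated to $[-N,N]$, can be computed to any precision.
\end{enumerate}
\end{cor}

\section{Counter Games with Drift}\label{s:games}

\begin{defi}
A \emph{counter system} with $n$ counters and $m$ observers has a finite set of control states, each owned by one of two players. For each control state and each vector of signs in $\{-1,0,1\}^n$ it has a finite non-empty set of transitions $(u,o,q')$, where $u\in\{-1,0,1\}^n$, $o\in[-1,1]^m$ and $q'$ is a control state.

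In an \emph{exact play}, the owner of the configuration $(q,w)$, with $w\in\mathbb Z^n$, picks a transition for $q$ and the signs of $w$. The play continues from $(q',w+u)$.

In a \emph{$\delta$-play} the counters $x$ are real, and one player, called \emph{Eve}, has the drift. After the owner has picked a transition, Eve picks the new counter vector $x'$ subject to
\[ \|x'-(x+u)\|\le\delta,\qquad x_ix_i'\ge0\text{ for all }i,\qquad x_i'=0\text{ whenever }x_i=u_i=0. \]
She loses if there is no such vector. Her opponent is called \emph{Adam}.

The \emph{observation} of a finite play is the sum of its vectors $o$.
\end{defi}

So a counter cannot jump over zero or drift away from zero. Observers are neither tested nor perturbed, and we need them only for an induction.

A \emph{counter game} is a counter system with an initial control state and a priority for each control state. All counters start at $0$, and Player~0 wins if the least priority seen infinitely often is even. The exact games include Minsky machines, so their winner is not computable.

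\begin{thm}\label{t:counter}
Given a counter game and a rational $\delta\in(0,\frac12)$, one can compute a player who has a winning strategy for $\delta$-plays when she has the drift.
\end{thm}

\subsection{Model-Checking Games}

\begin{prop}\label{p:red}
Theorem~\ref{t:counter} implies Theorem~\ref{t:main}.
\end{prop}

\begin{proof}
Shrinking $[\delta_1,\delta_2]$ only strengthens both statements, and negating the formula turns $\val(\delta)$ into $-\val(-\delta)$. We may therefore assume $0<\delta_1<\delta_2$. Write the midpoint as $\delta=n_1/n_2$.

\emph{The hybrid game.} The semantics under a positive drift $\delta'$ is the ordinary one on a transition system with an intermediate state for each move, where every modality is followed by a $\Diamond$. On any transition system, the value of a formula equals the value of its model-checking game \cite{FGK10,FK12}. Replace each literal $\alpha$ by the proposition ``$\alpha\ge\rho$''. The resulting classical formula has a game on the same arena. Hence $\val(\delta')\ge\rho$ if this formula is true, and $\val(\delta')\le\rho$ if it is false.

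Put the classical formula in guarded form \cite{Koz83} and let $\mathcal H(\delta')$ be its parity game. This game has a finite control, and boundedly many control steps separate consecutive moves of $\mathcal K$. Player~0 chooses the displacements. Variables are inspected only by comparing them with finitely many constants. Two valuations lie in the same \emph{region} if all these comparisons agree.

\emph{The counter game.} Let $A$ be a common denominator of the rates. Let $\gamma$ be the reciprocal of a large integer, such that all comparison constants are even multiples of $\gamma$. Choose an integer $B$ such that all of them have absolute value less than $(B-4)\gamma$.

We represent $y_i/\gamma$ by $z_i=x_i+b_i$, where $x_i$ is a counter and the integer $b_i\in[-B,B]$ is stored in the control. A unit change of $z_i$ is applied to $b_i$ if $x_i=0$ and $b_i$ stays in range, and to $x_i$ otherwise. By the rules for drift, $x_i>0$ always implies $b_i=B$, and $x_i<0$ implies $b_i=-B$. So the control knows the region of $\gamma z$.

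The counter game copies the control steps of $\mathcal H$ and turns terminal positions into sinks. For a move of $\mathcal K$, the player concerned picks an edge and an enabled label $(I,C,R)$ with $I\neq\emptyset$. Three phases follow, which use one more counter $\ell$.
\begin{enumerate}
\item For each $i\in R$, a loop brings $z_i$ to $0$ by unit changes, adding $1$ to $\ell$ each time.
\item The player performs $k$ ticks, for some $k$ such that $kA\gamma$ is within $A\gamma$ of a point of $I$. Each tick adds $A$ to $\ell$ and $A\cdot\mathrm{rate}_i$ to $z_i$ for $i\notin R$. Afterwards $1/\gamma$ is added to $\ell$.
\item While $\ell>0$, it is decremented $n_2$ times, stopping at $0$, and Player~0 changes each $z_i$ by an integer in $[-n_1,n_1]$.
\end{enumerate}
The new control states have larger priorities than the old ones, chosen so that a player who ticks forever loses. We apply Theorem~\ref{t:counter} to this game with a small drift $\xi$.

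Suppose that $\|y-\gamma z\|\le3\gamma$, and consider a move from $y$ with target $y'$ whose delay is within $A\gamma$ of $kA\gamma$. In what follows, implied constants do not depend on $\gamma$ or $\xi$. Each iteration of a loop has $O(1)$ transitions, so for small $\xi$ the loops of phases 1 and 3 terminate. The total number $T$ of transitions satisfies $T=O(\len/\gamma+\xi T)$, and thus $T=O(\len/\gamma)$. Consequently, up to errors of size $O((\gamma+\xi)\len)$, we have $\gamma z=y'$ before phase 3, and that phase lets Player~0 change each $\gamma z_i$ by at most $\delta\,\len$. We fix $\gamma$ and $\xi$ so that the errors are small compared with $(\delta_2-\delta_1)\len$.

\emph{Simulation.} The player returned by Theorem~\ref{t:counter} simulates a winning play of the counter game alongside the hybrid play. She keeps $y$ and $\gamma z$ in the same region and within distance $3\gamma$. She translates her own numbers of ticks into delays, and her opponent's delays into numbers of ticks.

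If she is Player~0, she runs all three phases and chooses the displacement $\gamma z-y'$. Its norm is at most $\delta_2\len$, so she wins $\mathcal H(\delta_2)$.

If she is Player~1, she runs phases 1 and 2 and then sees the displaced valuation $y''$, where $\|y''-y'\|\le\delta_1\len$. There is an integer vector $z^*$ such that $\gamma z^*$ is in the region of $y''$ and within distance $\gamma$ of it. In phase 3 she lets the simulated Player~0 move each $z_i$ as close to $z^*_i$ as possible. There are enough iterations to reach $\|z-z^*\|<1$, and this inequality then persists. If $|z_i^*|\le B-2$, then $z_i$ is an integer and equals $z_i^*$. Otherwise both numbers lie beyond all constants. So the regions agree and $\|y''-\gamma z\|\le2\gamma$, and she wins $\mathcal H(\delta_1)$.

In both cases, the control steps before the next move preserve the region and change $\gamma z$ by less than $\gamma$.
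\end{proof}

\section{Comparing Scales}\label{s:scales}

For real vectors $z,z'$ of the same dimension and an integer $J\ge1$, put $d_J(z,z')=\infty$ if their signs differ. Otherwise put
\[ d_J(z,z')=\max_{i,j:\ z_i,z_j\ne0}\Bigl|\,\bigl[\log|z_i/z_j|\bigr]_J-\bigl[\log|z_i'/z_j'|\bigr]_J\Bigr| . \]
This distance compares ratios up to $2^J$ and does not distinguish larger ones. The following facts are immediate.
\begin{itemize}
\item[(D1)] $d_J$ satisfies the triangle inequality and is non-decreasing in $J$. It does not increase when coordinates are deleted or duplicated. Multiplying one coordinate of $z$ by $2^s$ changes it by at most $|s|$.
\item[(D2)] Append $\beta z_i$ to $z$ and $\beta z_i'$ to $z'$, where $\bigl|\log|\beta|\bigr|\le U$. The new vectors have $d_J$-distance at most $d_{J+U}(z,z')$.
\end{itemize}
We write $|w|=\max(1,\|w\|)$ and
\[ d_J(x,w;\lambda,h)=d_J\bigl((1,x,\lambda h),(1,w,h)\bigr). \]
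If this number is small, then $x$ resembles $w$ near the scale $1$ and resembles $\lambda w$ near the scale $\lambda h$. We call $(\lambda,h)$ \emph{$K$-admissible} if $\lambda=1$ or $\min(h,\lambda h)\ge K$.

Let $\sigma$ be a strategy of Eve for exact plays from $(q,w)$. Its \emph{nodes} are the finite plays consistent with it. A \emph{pair} consists of a node and a finite $\delta$-play from $(q,x)$ that end in the same control state. We denote the length, observation and final counters of the node by $t,Y,w'$, and those of the $\delta$-play by $t',Y',x'$. Eve \emph{can force} a pair with some property if she has a strategy for $\delta$-plays which always stops and names a node, such that the resulting pair has the property.

\begin{lem}[Transfer]\label{l:T}
For every counter system, $\delta\in(0,\frac12)$ and $c\in(0,\frac18]$,
\[ \exists\theta\in(0,1)\ \ \forall\eps>0\ \ \exists J\ \ \forall J'\ \ \exists K\ge2 \]
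such that the following holds. Suppose that $(\lambda,|w|)$ is $K$-admissible and $d_J(x,w;\lambda,|w|)\le\theta$. Then, for every $\sigma$, Eve can force a pair such that
\begin{itemize}
\item[(T1)] both $t$ and $t'/\lambda$ lie between $c|w|$ and $\max(1,4c|w|)$;
\item[(T2)] $\|Y'/\lambda-Y\|\le\eps|w|$;
\item[(T3)] $d_{J'}(x',w';\lambda,|w'|)\le\eps$.
\end{itemize}
For rational parameters, $\theta$, $J$ and $K$ are computable.
\end{lem}

The order of the quantifiers matters. The final configurations are more similar than the initial ones, so the lemma can be applied again and again. It is proved in Section~\ref{s:transfer}, where all constants are given by effective choices.

\subsection{Cells and Leaps}\label{s:cells}

Suppose that Lemma~\ref{l:T} holds for a given system. Let $\theta_0$ be its constant for $c=\frac18$, and let $0<\eta\le\theta_0/10$. Let $J_0$ be its constant for $\eps=\eta$, and $K_0$ its constant for $J'=J_0$. Choose an integer $r\ge4/\eta$ and put $a=2^{1/r}$, so that $a\le1+\eta/4$.

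The \emph{level} of an exact configuration $(q,w)$ is $\lfloor r\log|w|\rfloor$. Its \emph{type} consists of $q$, the signs of $w$, and the numbers $\lfloor r[\log|z_i/z_j|]_{J_0}\rfloor$ for the non-zero coordinates of $z=(1,w,|w|)$. The set $\Theta$ of types is finite. The \emph{cell} of a configuration, or of a node that ends in it, is the pair of its type and its level.

A \emph{leap} from a node with counters $w$ leads to a descendant at distance between $1$ and $\max(1,|w|/2)$. It changes $|w|$ by a factor of at most $2$, and so changes the level by at most $r$.

A real configuration $(q,x)$ \emph{sits at} $(\tau,k)$ if the type $\tau$ has control state $q$ and
\[ d_{J_0}\bigl((1,x,a^k),(1,w,|w|)\bigr)\le\theta_0-1/r \]
for all $(q,w)$ of type $\tau$. Levels $j$ and $k$ are \emph{compatible} if $j=k$ or $a^j,a^k\ge K_0$.

\begin{lem}\label{l:leap}
Let $(q,x)$ sit at $(\tau,k)$, and take a node in a cell $(\tau,j)$ with $j$ and $k$ compatible. Then Eve can force a $\delta$-play and a leap from this node to some cell $(\tau',j+\Delta)$ such that
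\[ a^k/8\le t'\le a^{k+1},\qquad\|Y'-a^{k-j}Y\|\le\eta a^{k+1}, \]
and the $\delta$-play ends sitting at $(\tau',k+\Delta+s)$ for each $s\in\{-1,0,1\}$. Here $Y$ is the observation of the leap.
\end{lem}

\begin{proof}
Put $\lambda=a^{k-j}$. Then $a^k\le\lambda|w|<a^{k+1}$, so $d_{J_0}(x,w;\lambda,|w|)\le\theta_0$ and Lemma~\ref{l:T} applies. In (T3), replacing $\lambda|w'|$ by $a^{k+\Delta+s}$ costs at most $2/r$. Replacing $w'$ by another vector of the same type costs at most $1/r$. Finally, $\eta+3/r\le\theta_0-1/r$.
\end{proof}

\section{Ladders}\label{s:ladders}

This section is purely combinatorial. Fix a finite set $\Theta$, an integer $r\ge1$, and numbers $0<\eta\le\frac1{10}$ and $1<a\le1+\eta/4$.

\begin{defi}
A \emph{ladder} of height $L$ is a graph whose vertices form a subset of $\Theta\times\{0,\dots,L\}$. An edge from $(\tau,j)$ is a triple $(\tau',\Delta,\alpha)$ with $|\Delta|\le r$ and $\alpha\in\eta\mathbb Z\cap[-\frac32,\frac32]$. It leads to the vertex $(\tau',j+\Delta)$ and has \emph{weight} $\alpha a^j$. A \emph{potential} is a function $\psi$ on the vertices that increases along each edge by at least its weight.
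\end{defi}

Choose an integer $D\ge r$ such that
\[ \kappa=\frac{2|\Theta|a^{-D}}{1-1/a}\quad\text{satisfies}\quad(r|\Theta|+2)\kappa\le\eta/2 . \]
Then the sum of $2a^i$ over all pairs $(\tau,i)$ with $i\le j-D$ is at most $\kappa a^j$. In particular, a simple path whose edges start at levels at most $j-D$ has weight at least $-\kappa a^j$.

Non-negative numbers are \emph{$b$-similar} if they are all equal or all at least $b$. Componentwise sums of $b$-similar tuples are $b$-similar. For heights $L$ and $L'$, levels $j\le L$ and $k\le L'$ are \emph{$b$-aligned} if $j,k$ are $b$-similar and $L-j,L'-k$ are $b$-similar.

\subsection{Changing the Height}

\begin{lem}\label{l:P}
For every $b\ge D+r$ there is a $Z$ with the following property. Let $H$ be a ladder of height $L$ with a potential $\psi$ and a vertex $(\tau_0,j_0)$. Let $k_0\le L'$ be $Z$-aligned with $j_0$. Then there are a ladder $H^*$ of some height $L^*$, maps $f$ and $f'$ from its levels to $\{0,\dots,L\}$ and $\{0,\dots,L'\}$, and a level $\ell_0$ with $f(\ell_0)=j_0$ and $f'(\ell_0)=k_0$, such that:
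\begin{itemize}
\item[(P1)] $(\tau,\ell)$ is a vertex of $H^*$ exactly if $(\tau,f(\ell))$ is a vertex of $H$, and they have the same outgoing triples.
\item[(P2)] $f(\ell)$ and $f'(\ell)$ are $b$-aligned, and $|f'(\ell+\Delta)-f'(\ell)-\Delta|\le1$ for $|\Delta|\le r$.
\item[(P3)] Give an edge of $H^*$ that starts at level $\ell$ the \emph{cost} $(\alpha-\eta)a^{f'(\ell)}$. Then every path from $(\tau_0,\ell_0)$ to a vertex $(\tau,\ell)$ costs at most
\[ a^{L'-L}\bigl(\psi(\tau,f(\ell))-\psi(\tau_0,j_0)\bigr)+\eta a^{L'} . \]
\end{itemize}
\end{lem}

\begin{proof}
Call an edge \emph{low} if it starts at least $D$ levels below the top of its ladder. The \emph{entries} of $H$ are $(\tau_0,j_0)$, named ``start'', and the vertices at levels in $(L-D-r,L-D]$, named by their type and their distance from the top. To each level $j$ we assign a letter $\Lambda_j$ that records:
\begin{itemize}
\item the types of the vertices at level $j$ and their outgoing triples;
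\item for $|i|,|i'|\le r$ and all $\tau,\tau'$, whether $(\tau',j+i')$ is reachable from $(\tau,j+i)$ along edges that start at levels at most $j$;
\item for each vertex at level $j$, the names of the entries from which it is reachable along low edges.
\end{itemize}
The \emph{window} at $j$ is $(\Lambda_{j+i})_{|i|\le D+r}$, padded with blanks. The number of possible windows has a bound $N$ that does not depend on $H$. Put $Z=2b+(D+r+2)N$.

\emph{Construction.} We treat the segments $[0,j_0]$ and $[j_0,L]$ separately, aiming at the lengths $k_0$ and $L'-k_0$. A segment that has the desired length is copied. Otherwise, both its length and the desired length are at least $Z$. In that case we copy its first $b$ and last $b$ steps and consider the inner part between them.

The consecutive windows of the inner part form a walk of length at least $N$ in a graph with at most $N$ vertices. Among the edges of this walk there is a walk with the same ends, of length at most $2N$, that meets a cycle of length at most $N$. By repeating the cycle, we obtain a new inner part that falls short of the desired length by less than $N$.

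At each new position, let $f$ be a level of the old inner part that has the corresponding window. Let $f'$ start at $0$ and increase by $1$ at each step, except for fewer than $N$ inner steps where it increases by $2$ to make up the deficit. By the choice of $Z$, these steps can be placed more than $D+r$ apart.

Within each segment, the distances to either end, measured in $\ell$, $f(\ell)$ and $f'(\ell)$, are $b$-similar. Hence so are the triples
\[ (\ell,\ f(\ell),\ f'(\ell))\qquad\text{and}\qquad(L^*-\ell,\ L-f(\ell),\ L'-f'(\ell)). \]
This gives (P2). Since consecutive windows overlap,
\begin{equation}\label{e:win}
\Lambda_{f(\ell+i)}=\Lambda_{f(\ell)+i}\qquad(|i|\le D+r).
\end{equation}
So (P1) defines a ladder.

\emph{Reachability.} Suppose that $(\tau',\ell+i')$ is reachable from $(\tau,\ell+i)$ in $H^*$ along edges that start at levels at most $\ell$, where $|i|,|i'|\le r$. We claim that $\Lambda_{f(\ell)}$ records this, and use induction on $\ell$. The path splits into edges that start at level $\ell$ and maximal subpaths whose edges start lower. The ends of such a subpath are within $r$ levels of $\ell-1$. By induction it is recorded in $\Lambda_{f(\ell-1)}=\Lambda_{f(\ell)-1}$. All pieces can therefore be translated to $H$ and joined there, which proves the claim.

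\emph{Cycles.} Take a simple cycle of $H^*$ with highest level $\ell$. Its \emph{upper} edges are those that start at a level $\ell_e>\ell-D$. The other edges form at most $r|\Theta|$ subpaths, whose ends are within $r$ levels of $\ell-D$.

By \eqref{e:win} and the claim, $H$ has a closed walk made of the upper edges, translated by $f(\ell)-\ell$, and at most $r|\Theta|$ simple paths whose edges start at levels at most $f(\ell)-D$. As $H$ has a potential, this walk has weight at most $0$. Hence
\[ \sum_{e\text{ upper}}\alpha_ea^{\ell_e-\ell}\le r|\Theta|\kappa . \]
For an upper edge, $f'(\ell_e)-f'(\ell)$ is $\ell_e-\ell$ or $\ell_e-\ell-1$. Since $a\le1+\eta/4$, its cost is at most $(\alpha_e-\eta/2)a^{\ell_e-\ell}a^{f'(\ell)}$. At least one upper edge has $\ell_e=\ell$, and the remaining edges together cost at most $\kappa a^{f'(\ell)}$. So the cycle costs at most
\[ (r|\Theta|\kappa-\eta/2+\kappa)\,a^{f'(\ell)}\le0 . \]

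\emph{Paths.} It now suffices to prove (P3) for simple paths. The top $b$ levels of $H^*$ are literal copies of those of $H$, and there $f'=f+L'-L$. So an edge that is not low costs at most $a^{L'-L}$ times the increase of $\psi$ between the images of its ends.

The low edges together cost at most $\kappa a^{L'}$. They form at most $r|\Theta|+1$ maximal subpaths, each of which begins at the copy of an entry. By \eqref{e:win}, the recorded set of entries can only grow along a low edge of $H^*$. Therefore the image of the end of such a subpath is reachable from that entry along low edges of $H$. Between the two, $\psi$ drops by at most $\kappa a^L$. Adding up, the total error is at most $(r|\Theta|+2)\kappa a^{L'}\le\eta a^{L'}$.
\end{proof}

\subsection{Aligning Levels}

Given a ladder of height $L$, a second height $L'$ and a number $B$, consider the following game. In position $(\tau,k)$, Eve picks a vertex $(\tau,j)$. The game stops if $j$ and $k$ are $B$-aligned. Otherwise Adam picks an edge $(\tau',\Delta,\alpha)$ from that vertex, Eve picks $s\in\{-1,1\}$, and the next position is $(\tau',k+\Delta+s)$.

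We write $\hat\jmath=L-j$ and $\hat k=L'-k$, and put $X_0=(|\Theta|+1)r$ and $X=(r+1)X_0$.

\begin{lem}\label{l:A}
Let $B\ge b\ge2X$, and let $L$ and $L'$ be $3B$-similar. Suppose that all vertices at levels at most $L-b+X$ have outgoing edges. Suppose also that, for the initial position $(\tau,k)$, some vertex $(\tau,j)$ satisfies $j,k,\hat\jmath,\hat k\ge b$. Then Eve can make the game stop, without repeating a position, while keeping $j,k,\hat\jmath,\hat k\ge b-X$.
\end{lem}

\begin{proof}
Write $j\preceq k$ if $\min(j,B)\le\min(k,B)$ and $\min(\hat\jmath,B)\ge\min(\hat k,B)$. Define $j\succeq k$ by the opposite inequalities. Both hold exactly when $j$ and $k$ are $B$-aligned. One of them always holds: otherwise one of $L,L'$ is less than $2B$, so $L=L'$, and then the statement is obvious. Reflecting the levels if necessary, we assume that $j\preceq k$ initially.

In position $(\tau_t,k_t)$, Eve picks the vertex $(\tau_t,j_t)$ with the largest $j_t\preceq k_t$. She always chooses $s=-1$. If $j\preceq k$ and the two are not aligned, then $j+\Delta\preceq k+\Delta-1$. Indeed, if $L=L'$, then $j<k$. If $L,L'\ge3B$, then either $j<\min(k,B)$, and $\hat\jmath-\Delta$ remains at least $B$, or $\hat k<\min(\hat\jmath,B)$, and $k+\Delta-1$ remains at least $B$.

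So Eve's choice exists, and $j_{t+1}\ge j_t+\Delta$. Consequently $k_t-j_t$ decreases strictly. As it is a function of the position, no position repeats. It remains to prove $j_t,\hat k_t\ge b-X$, because the other two bounds then follow from $j_t\preceq k_t$. Note that $j_t$ and $\hat k_t$ fall by at most $r$ per round, while $k_t$ and $\hat\jmath_t$ rise by at most $r$.

Suppose that $j_t$ falls below $b-X_0$. For $i=0,\dots,|\Theta|$, consider the first round in which $j_t<b-ir$. Two of these rounds, $t_1<t_2$, have the same type, and $b>j_{t_1}>j_{t_2}\ge b-X_0$. By the maximality of $j_{t_2}$ we have $j_{t_1}\not\preceq k_{t_2}$. Since $j_{t_1}<B$, this means $k_{t_2}<j_{t_1}$. Thus $k_{t_2}-j_{t_2}<X_0$.

Unless the game stops earlier, within $X_0$ further rounds we reach $k_t\le j_t$ with $k_t<b+rX_0\le2B$. Together with $j_t\preceq k_t$, this implies alignment. So the game stops before $j_t$ can fall below $b-X_0-rX_0=b-X$.

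Now suppose that $\hat k_t$ falls below $b-X_0$. In the same way we find rounds $t_1<t_2$ of the same type with $b>\hat k_{t_1}>\hat k_{t_2}\ge b-X_0$. As $k_t-j_t$ decreases, $j_{t_2}>j_{t_1}$. By the maximality of $j_{t_1}$ we have $j_{t_2}\not\preceq k_{t_1}$, which means $\hat\jmath_{t_2}<\hat k_{t_1}$. Thus $\hat\jmath_{t_2}-\hat k_{t_2}<X_0$.

This difference also decreases in each round. Within $X_0$ further rounds the game stops or reaches $\hat\jmath_t\le\hat k_t$ with $\hat\jmath_t<2B$, which again implies alignment. So $\hat k_t\ge b-X$ throughout.
\end{proof}

\section{Transferring Strategies}\label{s:transfer}

We prove Lemma~\ref{l:T} by induction on the number of counters. First we show that, if it holds for a system, then Eve can follow an exact strategy for a time that may be much longer than $|w|$. In doing so she controls only one linear function of the observers. We then use such phases to control all observers, one of which will be an additional counter.

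\subsection{One Direction}

\begin{lem}\label{l:S}
Suppose that Lemma~\ref{l:T} holds for a counter system. Then, for every $\delta\in(0,\frac12)$,
\[ \exists\theta\in(0,1)\ \ \forall\eps>0\ \ \exists J\ \ \forall J'\ \ \exists K \]
such that the following holds. Let $h\ge|w|$, let $(\lambda,h)$ be $K$-admissible, and let $d_J(x,w;\lambda,h)\le\theta$. Then, for every $\sigma$ and every $p$ with $\|p\|_1\le1$, Eve can force a pair such that
\begin{itemize}
\item[(S1)] $h\le t+t'/\lambda\le20h$;
\item[(S2)] $p\cdot(Y'/\lambda-Y)\le\eps h$;
\item[(S3)] $d_{J'}(x',w';\lambda,h)\le\eps$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Constants.} We use the notation of Sections~\ref{s:cells} and~\ref{s:ladders}. Put $\theta=\theta_0/4$. Given $\eps$, put $\eta=\min(\theta_0/10,\eps/300)$. This determines $J_0,K_0,r,a,\Theta,D$ and $X$. Choose an integer
\[ b\ge\max(2X,\ X+D+r,\ X+r\log K_0), \]
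take $Z$ from Lemma~\ref{l:P}, and put $J=2(J_0+Z+3)$.

Given $J'$, let $K_1$ be the constant of Lemma~\ref{l:T} for $c=\frac18$, precision $\eta$ and final threshold $J'+3$. Choose $B\ge b$ with $a^B\ge\max(K_1,2^{J'+5})$, and choose $K\ge\max(2^J,a^{3B})$. Put
\[ L=\lfloor r\log4h\rfloor,\qquad L'=L+\lfloor r\log\lambda\rfloor . \]
Then $L$ and $L'$ are $3B$-similar, $a^L\le4h$, and $\lambda/a<a^{L'-L}\le\lambda$.

\emph{The initial level.} Let $(\tau_0,j_0)$ be the cell of $(q,w)$. We define $k_0$ by three cases.
\begin{itemize}
\item If $|w|\le2^{J/2}$, then $|\log(x_i/w_i)|\le\theta$ for all non-zero $w_i$. Put $k_0=j_0$.
\item Otherwise, if $|w|\ge2^{-J/2}h$, then $d_{J_0}(x,w;\lambda,|w|)\le\theta$ by (D2). Put $k_0=j_0+L'-L$.
\item Otherwise, pick $i$ with $|w_i|=|w|$. Both $\log|x_i|$ and $\log(\lambda h/|x_i|)$ exceed $J/2-1$. Put $k_0=\lfloor r\log|x_i|\rfloor$.
\end{itemize}
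In each case, (D1) gives $d_{J_0}((1,x,a^{k_0}),(1,w,|w|))\le2\theta+2/r$, so $(q,x)$ sits at $(\tau_0,k_0)$. Also, $j_0$ and $k_0$ are $Z$-aligned. In the first two cases this uses that $\lambda=1$ or $h,\lambda h\ge2^J$.

\emph{Phase 1: following a ladder.} The \emph{energy} of a play is the scalar product of $p$ with its observation. It changes by at most $1$ per step. We define a ladder $H$ of height $L$ whose vertices are the cells of the nodes of length at most $2h$. Each vertex is represented by a node of maximal energy among those of length at most $2h$ in that cell. Let $\psi$ denote this energy.

Suppose that the representative of $(\tau,j)$ has length less than $h$. For each leap from it, with energy $z$, we add an edge to the cell reached, with $\alpha=\eta\lfloor z/(\eta a^j)\rfloor$. Here $|z|<a^{j+1}$, so $|\alpha|\le\frac32$. The leap ends in a node of length at most $2h$, so $\psi$ is a potential. The other vertices have no outgoing edges. Note that $\psi(\tau_0,j_0)\ge0$ and $|\psi|\le2h$.

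Take $H^*,f,f'$ from Lemma~\ref{l:P}. Eve keeps track of a vertex $(\tau,\ell)$ of $H^*$ such that the $\delta$-play sits at $(\tau,k)$ with $k=f'(\ell)$. She applies Lemma~\ref{l:leap} to the representative of $(\tau,f(\ell))$, and follows the edge of $H^*$ given by the resulting leap. This is possible by (P1) and (P2). If this takes $t'$ steps, the energy of the $\delta$-play grows by at most
\[ (\alpha+\eta)a^k+\eta a^{k+1}\le(\alpha-\eta)a^k+32\eta t' . \]

She ends the phase once the $\delta$-play has length at least $\lambda h$ or the vertex has no outgoing edge. Its length is then at most $\lambda h+a^{L'+1}\le6\lambda h$. Let $v_1$ be the representative of the last vertex $(\tau,f(\ell))$. By (P3), the pair formed with $v_1$ satisfies
\[ p\cdot(Y'/\lambda-Y)\le2h(1-1/a)+4\eta h+192\eta h\le200\eta h . \]
It also satisfies $t+t'/\lambda\ge h$. From now on we use only descendants of $v_1$.

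\emph{Phase 2: alignment.} The current levels $j=f(\ell)$ and $k=f'(\ell)$ are $b$-aligned. We skip this phase if they are $B$-aligned. Otherwise $j,k,L-j,L'-k\ge b$, because $L$ and $L'$ are $3B$-similar.

We build a second ladder, with all $\alpha=0$. Start with the cell of $v_1$, represented by $v_1$. For each leap from a representative at level at most $L-b+X$, add the corresponding edge. If its target cell is new, let the end of the leap represent it.

Each representative is reached from $v_1$ by leaps that start in distinct cells at levels at most $L-D$. It is therefore at most $\kappa a^L\le\eta h$ steps longer than $v_1$.

Eve now plays the strategy of Lemma~\ref{l:A}, carrying out each round by Lemma~\ref{l:leap}. The levels are compatible, since they stay at least $b-X$. No position repeats and $k\le L'-D$, so the $\delta$-play grows by at most $\kappa a^{L'}\le\eta\lambda h$ steps. Thus $p\cdot(Y'/\lambda-Y)$ grows by at most $2\eta h$.

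\emph{Phase 3: a last leap.} The $\delta$-play now sits at some $(\tau,k)$, and we have a node in a cell $(\tau,j)$ with $j$ and $k$ $B$-aligned. Put $\lambda'=a^{k-j}$. As $a^B\ge K_1$, Eve can apply Lemma~\ref{l:T} with factor $\lambda'$ and obtain
\begin{equation}\label{e:last}
d_{J'+3}(x',w';\lambda',|w'|)\le\eta .
\end{equation}
This adds at most $2h$ steps to the node and at most $5\lambda h$ steps to the $\delta$-play. Summing over the phases gives (S1).

If $L-j=L'-k$, then $\lambda/a<\lambda'\le\lambda$. By (T2), this phase then adds at most $5\eta h$ to $p\cdot(Y'/\lambda-Y)$. Otherwise $L-j$ and $L'-k$ are at least $B\ge D$, and the phase adds at most $\eta h$ to each of $t$ and $t'/\lambda$. In both cases (S2) follows.

For (S3), only the ratios that involve the last coordinate are not covered by \eqref{e:last}. The numbers $h$ and $\lambda h$ are equal or both at least $2^{J'}$. For a non-zero $w_i'$, put
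\[ u=\log\frac{|w'_i|}{|w'|}\le0,\qquad u'=\log\frac{|x'_i|}{\lambda'|w'|}\le\eta,\qquad s=\log\frac{|w'|}{h}\le3 . \]
We must compare $[u+s]_{J'}$ with $[u'+s+\log(\lambda'/\lambda)]_{J'}$. For $u\le1$, the number $[u+s]_{J'}$ is a $1$-Lipschitz function of $[u]_{J'+3}$. So if $L-j=L'-k$, the two numbers differ by at most $\eta+1/r\le\eps$. Otherwise $|w'|\le16a^{-B}h$ and $\lambda'|w'|\le16a^{-B}\lambda h$, and both numbers equal $-J'$.
\end{proof}

\subsection{All Directions}

\begin{proof}[Proof of Lemma~\ref{l:T}]
Without counters we have $|w|=1$. Then $K=2$ forces $\lambda=1$, and Eve copies one step of $\sigma$.

Now consider a system with $n+1$ counters and $m$ observers. For each index $i$ and each non-zero sign, we form a \emph{derived} system with $n$ counters. It assumes that counter $i$ has this sign and treats its updates as an observer. It also has an observer that counts the steps, so it has $m'=m+2$ observers in all. By induction, Lemmas~\ref{l:T} and~\ref{l:S} hold for the derived systems. We use the former with $c'=c/16$.

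\emph{Constants.} Let $\theta$ be the minimum of $\delta c$ and the constants $\theta$ of these two lemmas for the derived systems. Given $\eps$, which we may assume to be at most $c$, choose an integer $N\ge20/c$ and a positive $\eta\le\min(\theta,c',\eps/2)$ such that
\[ m'(\eta/c'+10/N)\le(\eps/8)^2 . \]
Let $J_1$ be the largest of the constants $J$ of the two lemmas for precision $\eta$. Put $U=\lceil\log4N\rceil$ and $J=J_1+2U$. Given $J'$, put $J_2=\max(J',J_1)+3U$. Let $K$ be $N$ times the largest of their constants $K$ for the final threshold $J_2$. We write $W=|w|$ for the initial magnitude.

\emph{Small configurations.} If $W<N$, then $\lambda=1$. As $J>\log N+1$, we have $|x_i-w_i|\le\theta|w_i|$ for all $i$. Eve copies $\sigma$ for $\lceil cW\rceil$ steps. In each step she reduces every error $|x_i-w_i|$ by $\delta$, or to $0$ if it is smaller. This preserves $|x_i-w_i|\le\delta|w_i|$, so the signs agree and her choices are legal. Since $\theta\le\delta c$, she ends with $x'=w'$, and (T1)--(T3) hold.

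\emph{Large configurations.} Let $W\ge N$ and $h=W/N$. Pick $i$ with $|w_i|=W$, and pass to the derived system for $i$ and the sign of $w_i$. There we follow $\sigma$ as long as counter $i$ really has this sign, and an arbitrary strategy afterwards. Denote the current values of the other counters by $\bar w$ and $\bar x$.

Eve extends a pair in rounds. Let $e=Y'/\lambda-Y$ be its current error, and call $S=t+t'/\lambda$ its \emph{size}. She stops as soon as $S\ge3cW$. Each round is of one of two kinds, both with precision $\eta$ and final threshold $J_2$.
\begin{itemize}
\item[(A)] If $|\bar w|\le h$, she applies Lemma~\ref{l:S} with $p=e/\|e\|_1$, or with $p=0$ if $e=0$.
\item[(B)] If $|\bar w|>h$, she applies Lemma~\ref{l:T}.
\end{itemize}
A round increases the size by some $s$ with $c'h\le s\le cW$. So there are finitely many rounds, and $S\le4cW\le W/2$ throughout. In particular, $|\bar w|\le2W$.

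By (D2), we have $d_{J_1+U}(\bar x,\bar w;\lambda,h)\le\theta$ initially, and
\begin{equation}\label{e:inv}
d_{J_2-U}(\bar x,\bar w;\lambda,h)\le\eta
\end{equation}
after each round. Using (D2) once more in case (B), we see that the hypotheses of the lemmas hold in every round.

We next bound the error. Always $\|e\|_1\le m'S\le m'W/2$. Let $\Delta$ be the change of $e$ in one round. In case (A), we have $e\cdot\Delta\le\|e\|_1\eta s$ and $\|\Delta\|\le s\le20h$. In case (B), we have $\|\Delta\|\le\eta|\bar w|\le(\eta/c')s$. In both cases
\[ \|e+\Delta\|_2^2-\|e\|_2^2=2e\cdot\Delta+\|\Delta\|_2^2\le m'Ws\,(2\eta/c'+20/N). \]
Summing over the rounds gives $\|e\|\le\eps W/8$ at the end. This proves (T2). Applied to the observer that counts steps, it gives $|t-t'/\lambda|\le cW$. Together with $3cW\le S\le4cW$, this proves (T1).

It remains to deal with counter $i$. Initially $|x_i-\lambda w_i|\le\theta\lambda W\le\delta c\lambda W$. During the rounds, Eve uses the drift on this counter to cancel that difference at rate $\delta$, which takes at most $t'$ steps. As $t\le W/2$ and $t'\le\lambda W/2$, the counter keeps its sign both along the final node and along the $\delta$-play. So both are plays of the original system, and the node is consistent with $\sigma$.

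At the end, $|x_i'-\lambda w_i'|\le\eps\lambda W/8$ and $|w_i'|\ge W/2$. Hence $|\log(x_i'/(\lambda w_i'))|\le\eps/2$. Starting from \eqref{e:inv}, apply (D2) twice to append $\lambda w_i'$ and $\lambda|w'|$ to the first vector, and $w_i'$ and $|w'|$ to the second. Then delete the coordinates $\lambda h$ and $h$, and replace $\lambda w_i'$ by $x_i'$. This gives $d_{J'}(x',w';\lambda,|w'|)\le\eta+\eps/2\le\eps$, which is (T3).
\end{proof}

\section{One-Counter Games}\label{s:one}

We use two classical facts. Parity games on countable graphs are determined \cite{Zie98}. The winner of a parity game on the configuration graph of a pushdown system, and in particular of a one-counter system, is computable \cite{Wal01}.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let one of the two players be Eve. We apply Section~\ref{s:cells} to the system whose control state also records the least priority seen so far, and we restart this record for each leap. Then the $\delta$-play and the leap in Lemma~\ref{l:leap} have the same least priority. In what follows, types do not include the record.

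The \emph{outcome} of a leap is the triple $(\tau',\Delta,\pi)$ of its final type, its change of level and its least priority. A \emph{witness} consists of an exact configuration $(q,w)$ and a strategy of Eve for the next $\max(1,|w|/2)$ steps. Its \emph{promise} is the set of outcomes of all leaps from $(q,w)$. It \emph{applies} at $(\tau,k)$ if $(q,w)$ has type $\tau$ and its level is compatible with $k$. Witnesses are finite objects, and their cells and promises are computable.

For a set $\mathcal W$ of witnesses, define a parity game $\mathcal A(\mathcal W)$ on $\Theta\times\mathbb N$. At $(\tau,k)$, Eve picks the promise of a witness in $\mathcal W$ that applies there, and she loses if there is none. Adam picks an outcome $(\tau',\Delta,\pi)$ from the promise. The play sees the priority $\pi$ and continues at $(\tau',k+\Delta)$. It starts at the cell of the initial configuration, and Eve has the same parity objective as in the counter game.

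The promises available at $(\tau,k)$ depend only on $\tau$ and $\min(k,\lceil r\log K_0\rceil)$. So for finite $\mathcal W$ this is a one-counter game, and we can solve it. There are only finitely many promises. Hence some finite set of witnesses yields the same game as the set of all witnesses.

\emph{If Eve wins $\mathcal A(\mathcal W)$, she wins the counter game with drift $\delta$.} She maintains that the $\delta$-play sits at the current position of $\mathcal A(\mathcal W)$, which holds initially. She takes a witness for the promise prescribed by her strategy, extends its strategy arbitrarily, and applies Lemma~\ref{l:leap}. She treats the outcome of the resulting leap as Adam's answer. This cuts the $\delta$-play into finite non-empty pieces, whose least priorities form a sequence that is winning for her.

\emph{If Eve wins the exact counter game, she wins $\mathcal A(\mathcal W)$ for the set of all witnesses.} Let $\sigma$ be a winning strategy. She maintains a node of $\sigma$ whose cell is the current position. She plays the promise witnessed by $\sigma$ at this node, and extends the node by a leap with the outcome that Adam picks. The nodes converge to an infinite play consistent with $\sigma$, so she wins.

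The algorithm treats both choices of Eve in parallel. For each it enumerates witnesses and solves the games obtained so far. It stops when Eve wins one of them, and returns that player. By the first statement, the answer is correct. By determinacy, one player wins the exact game, so by the second statement the algorithm stops.
\end{proof}

\section{Drift on Moving Variables Only}\label{s:idle}

The proofs above let Eve shift a variable even while its rate is zero. This cannot be avoided. Define $\val^\circ$ like $\val$, but require $e_i=0$ whenever $y_i$ has rate $0$ in the current location.

\begin{thm}
Theorem~\ref{t:main} fails for $\val^\circ$. It fails already for systems without resets, the formula $\mu X.(P\vee\Diamond X)$, the threshold $0$, and $\delta_2=-\delta_1=1/100$.
\end{thm}

\begin{proof}
We simulate a two-counter machine by a deterministic system in which every move lasts one time unit. A moving variable then suffers an error of at most $1/50$ per move. Tests of the form $y\ge1$ are made in locations where all rates are $0$. A loop that decrements $y$ while $y\ge1$, and increments scratch variables, transfers or copies a large value up to a factor in $[0.9,1.1]$. In the same way we can double a large value, with an actual factor in $[1.8,2.3]$. This gives two subroutines for sufficiently large values.
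\begin{itemize}
\item \emph{Exp} loads a scratch variable with a large constant, doubles it once for each decrement of $y$, and transfers the result to $y$. The new value lies in $[2^{y/2},2^{2y}]$.
\item \emph{Compare} decrements copies of two variables together and then empties the copies. It changes each of the two variables by a factor of at most $2$. It finds the larger one if their ratio is at least $20$.
\end{itemize}
Neither subroutine affects the other stored values.

For a large constant $C$, define intervals $I_n=[l_n,u_n]$ by $I_0=[C/2,2C]$, $l_{n+1}=2^{l_n/4}$ and $u_{n+1}=2^{4u_n}$. Then \emph{Exp} maps $I_n$ into $I_{n+1}$, even after one call of \emph{Compare}. Moreover, $l_{n+1}\ge20u_n$ for all $n$. This holds for $n=0$ since $C$ is large, and it implies $l_{n+2}\ge2^{5u_n}\ge20u_{n+1}$.

We represent the counter values $c_1,c_2$ by $y_i\in I_{n+2c_i}$ and a reference variable $z\in I_{n+1}$. The initial values are produced by a fixed sequence of increments and one call of \emph{Exp}. Now $c_i=0$ exactly if $y_i<z$, which \emph{Compare} detects. To simulate an instruction, perform its test, if it has one. Then apply \emph{Exp} three times to $z$. Apply it once, three times or five times to $y_i$, according to whether $c_i$ is decremented, unchanged or incremented. This restores the representation with $n+3$ in place of $n$.

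Let $P$ be $\infty$ at the halting location and $-\infty$ elsewhere. Whatever the displacements are, this location is reached exactly if the machine halts. So $\val^\circ(\delta_1)$ and $\val^\circ(\delta_2)$ are both $\infty$ if it halts, and both $-\infty$ otherwise. An algorithm as in Theorem~\ref{t:main} would decide the halting problem.
\end{proof}

\section{Conclusions and Future Work}

Theorem~\ref{t:main} follows from Proposition~\ref{p:red} and Theorem~\ref{t:counter}. It remains to derive Corollary~\ref{c:main}.

For part 1, run the algorithm for all multiples $\rho$ of $1/n$ in $[-N,N]$. Let $r$ be the largest one for which it answers $\val(\delta_2)\ge\rho$, or $-N$ if there is none. For part 2, apply part 1 to intervals just left of $\delta$ to get lower bounds, and to intervals just right of $\delta$ to get upper bounds. At a point of continuity these bounds converge to each other, and a monotone function has only countably many discontinuities. For part 3, the values are $\pm\infty$. With $\rho=0$, each run of the algorithm shows that the critical drift is at most $\delta_2$ or that it is at least $\delta_1$, so repeated trisection locates it.

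Thus initialisation and boundedness can both be exchanged for an arbitrarily small uncertainty about the drift. If the value is continuous at $\delta=0$, the algorithm approximates the truncated value of the unperturbed system. At a discontinuity it need not do so, and for this reason our theorem does not subsume that of \cite{FK12} on initialised systems.

Three questions remain open. First, our algorithm enumerates witnesses, and we have no complexity bound for it. Second, we approximate values within any given interval but do not certify that a value is infinite. Third, the jump made by a reset counts towards the length of a move. We do not know whether this term can be dropped for variables that are reset from unbounded values.

\end{document}
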